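\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\RN{{\mathbb R^N}}
\def\Om{\Omega}
\def\De{\Delta}
\def\pa{\partial}
\def\veps{\varepsilon}
\def\ovr{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The inner ball condition for quadrature domains]{Quadrature domains are unions of balls: the sharp inner ball condition in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafsson and Sakai proved that a planar quadrature domain for subharmonic functions is a union of discs centered in the convex hull of the support of its measure, and left the higher dimensional case open. We prove this property in every dimension. It gives a sharp upper bound for the curvature of the free boundary in the obstacle problem and in Hele-Shaw flow. We also show that, if the bound is almost attained at one suitable point, then the domain lies between two concentric balls whose radii differ by an amount linear in the defect. The inner ball property extends to the one-phase Stefan problem. The stability estimate is modeled on one by Ciraolo, Magnanini and Sakaguchi.
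\end{abstract}

\maketitle

\section{Introduction}

Let $\mu\neq0$ be a finite positive measure with compact support in $\RN$, $N\ge2$, and let $K$ be the convex hull of its support. If $\mu$ is swept outwards until its density does not exceed $1$, it fills an open set $\Om$. Much of the geometry of $\Om$ is dictated by $K$ alone, however irregular $\mu$ may be.

To be precise, there is a unique function $u\ge0$ with compact support that solves the \emph{obstacle problem}
\begin{equation}\label{obstacle}
\De u=\nu-\mu\ \mbox{ in }\RN,\qquad \chi_\Om\le\nu\le1,\qquad \Om=\{u>0\};
\end{equation}
see \cite{Sa1,GS1}. We always take the lower semicontinuous representative of $u$, so $\Om$ is open and bounded. When $\nu=\chi_\Om$, as happens for a finite sum of point masses, $\Om$ is the \emph{quadrature domain} of $\mu$ for subharmonic functions. The same set is the fluid region of a Hele-Shaw flow driven by injection, and the limit shape of internal aggregation with several sources \cite{LP}.

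By the \emph{method of moving planes} (see \cite{Se}), Gustafsson and Sakai \cite{GS1} showed that $\pa\Om\setminus K$ is analytic and that its inner normals meet $K$. Sakai \cite{Sa2} obtained sharp bounds for the inner and outer radii of $\Om$. These results hold for every $N$, but give no explicit bound on curvature. For $N=2$ such a bound was found in \cite{GS2}, and proved again in \cite{GS3}: $\Om$ is a union of discs centered in $K$. This is the \emph{inner ball condition}. The paper \cite{GS4} is devoted to the same question for $N\ge3$. It gives several equivalent formulations and computes the degree of a related map, but this completes the proof only for $N=2$. To our knowledge, the question has remained open.

The aim of this paper is to answer it. We shall in fact prove a pointwise inequality for $u$.

\begin{theorem}\label{th:main}
Let $u$ solve \eqref{obstacle} and let $x\in\Om\setminus K$. Then $\nabla u(x)\ne0$ and the half-line $\{x+t\nabla u(x):t\ge0\}$ meets $K$. If $p$ is its first point in $K$ and $\ell=|x-p|$, then
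\begin{equation}\label{paraboloid}
u(y)\ge u(x)+\frac{|\nabla u(x)|}{2\ell}\,\bigl(\ell^2-|y-p|^2\bigr)\quad\mbox{for all } y\in\RN.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $\Om$ is a union of open balls centered in $K$. If $H$ is an open half-space disjoint from $K$, then $\Om\cap H$ is a union of half-balls centered on $\pa H$.
\item[(ii)] If $x_0\in\pa\Om\setminus K$, and $p$ is the first point of $K$ on the inner normal at $x_0$, then $B_{|x_0-p|}(p)\subset\Om$. In particular, the principal curvatures of $\pa\Om$ at $x_0$ do not exceed $1/|x_0-p|$.
\end{enumerate}
\end{theorem}

Here curvatures are positive for balls. The bound in (ii) is attained when $\mu$ is a point mass. Our second result is the corresponding stability estimate. We write $\ovr\kappa$ for the average of the principal curvatures.

\begin{theorem}\label{th:stability}
Let $0<\theta<1$. Let $x_0\in\pa\Om\setminus K$ be a critical point of $\dist(\cdot,K)$ on $\pa\Om$, for instance a farthest point from $K$. Set $R=\dist(x_0,K)$ and assume that $\diam K\le\theta R$. Then
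$$\delta=1-R\,\ovr\kappa(x_0)\ge0 .$$
There are constants $\veps,C>0$, depending only on $N$ and $\theta$, such that if $\delta\le\veps$ then
$$B_{r_i}\subset\Om\subset B_{r_e}\quad\mbox{and}\quad r_e-r_i\le C\,R\,\delta$$
for two concentric balls $B_{r_i}$ and $B_{r_e}$.
\end{theorem}

The linear rate is optimal (Remark \ref{rem:oval}).

A related argument appears in the work of Ciraolo, Magnanini and Sakaguchi \cite{CMS} on the parallel surface problem, which builds on \cite{ABR}. There, the difference $w$ between a solution and its mirror image is \emph{divided by the distance from the plane of reflection}. The quotient obeys a Harnack-type estimate up to the plane, so the plane needs no separate treatment. The value of the quotient at one contact point then controls the distance from a ball linearly. A similar quotient occurs below, and Theorem \ref{th:stability} is modeled on their linear estimate.

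The proof can be outlined as follows. Let $H=\{x_N>0\}$ be disjoint from $K$. If $w$ is harmonic and vanishes on $\pa H$, then $w/x_N$ can be viewed as a harmonic function of $N+2$ variables, for which the plane is an interior set of codimension $3$. We take for $w$ the derivative of $u$ along a rigid motion, and observe that the operation ``differentiate, then divide by $x_N$'' can be applied \emph{twice}. The result solves a Laplace equation in $N+4$ variables. Only its leading singularity on the plane matters, and the moving planes give that singularity the right sign. In this way the monotonicity $\pa_Nu\le0$ improves to
\begin{equation}\label{hessian}
D^2u\ge\frac{\pa_Nu}{x_N}\,I\quad\mbox{in }\Om\cap H.
\end{equation}
More precisely, $u$ is a convex function of $(x_1,\dots,x_{N-1},|x|^2/2)$ in $H$. The tangent planes of this convex function are the paraboloids in \eqref{paraboloid}.

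Some other ingredients have a history. That the inner ball condition amounts to the hyperbolic convexity of $H\setminus\Om$ is known from \cite{GS2,GS4}; our coordinates straighten the hyperbolic geodesics. For the operator $x_N^{-1}\pa_N$, the shift of dimension is Weinstein's recursion \cite{We}. Bounding second derivatives from below through a concave penalization is classical for obstacle problems \cite{BK}.

The paper is organized as follows. Section \ref{sec:planes} recalls what the moving planes give. Theorems \ref{th:main} and \ref{th:stability} are proved in Sections \ref{sec:curvature} and \ref{sec:stability}. Section \ref{sec:stefan} treats the Stefan problem.

\section{Moving planes and monotonicity}\label{sec:planes}

The facts in this section are known (see \cite{GS1}); we recall them and fix our notation. The function $u$ is the Newtonian potential of $\mu-\nu$. Hence it is of class $C^1$ outside $K$, and it is smooth in $\Om\setminus K$, where $\De u=1$.

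We call an open half-space $H$ \emph{admissible} if $H\cap K=\varnothing$. Given $H$, we choose coordinates $x=(x',x_N)$ such that $H=\{x_N>0\}$, and we set
$$x^\lambda=(x',2\lambda-x_N),\qquad x^*=(x',-x_N).$$

\begin{lm}\label{lm:reflection}
Let $H$ be admissible and $\lambda>0$. Then $u(x^\lambda)\ge u(x)$ whenever $x_N>\lambda$. Consequently, $\pa_Nu\le0$ and $u(x^*)\ge u(x)$ in $H$.
\end{lm}

\begin{proof}
The function $w(x)=u(x^\lambda)-u(x)$ is lower semicontinuous on $\{x_N\ge\lambda\}$. It is nonnegative on $\{x_N=\lambda\}$ and outside $\Om$. In $\Om\cap\{x_N>\lambda\}$ we have $\De u=1$, while $\De u\le1$ everywhere, so $w$ is superharmonic there. The minimum principle gives $w\ge0$.

Differentiating on $\{x_N=\lambda\}$ gives $\pa_Nu\le0$. Finally, $u(x^*)\ge u(x',x_N+2\lambda)$ for $x\in H$, and we let $\lambda\to0$.
\end{proof}

Near a point outside $K$, the lemma provides an open cone of directions of monotonicity, so $\pa\Om\setminus K$ is locally a Lipschitz graph. By \cite{Ca,KN}, \emph{$\pa\Om\setminus K$ is then an analytic hypersurface with $\Om$ on one side, and $u|_\Om$ is smooth up to it}. We use this only for the statements that involve normals and curvatures.

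We shall also need the usual nondegeneracy estimate: if $x\in\Om$ and $\ovr{B_t(x)}\cap K=\varnothing$, then
\begin{equation}\label{nondeg}
\max_{\ovr{B_t(x)}}u\ge\frac{t^2}{2N}.
\end{equation}
It follows from the maximum principle for $u(y)-|y-x|^2/(2N)$ in $\Om\cap B_t(x)$.

\section{Curvature estimates for the obstacle problem}\label{sec:curvature}

The map $x\mapsto(x',z)$, with $z=|x|^2/2$, is a diffeomorphism of $H=\{x_N>0\}$ onto the convex set
$$\mathcal P=\{(x',z):2z>|x'|^2\}.$$
For a function $v$ on $H$, let $\hat v$ be the same function in the new variables:
$$\hat v(x',z)=v\bigl(x',\sqrt{2z-|x'|^2}\bigr).$$
Fix $e=(e',e_0)\in\RR^{N-1}\times\RR$. The derivative $\pa_e=e'\cdot\nabla'+e_0\pa_z$ in $\mathcal P$ corresponds to the vector field
\begin{equation}\label{Y}
Y=\frac{Z}{x_N},\qquad Z=x_N\,e'\cdot\nabla'+(e_0-e'\cdot x')\,\pa_N
\end{equation}
in $H$. The field $Z$ generates rigid motions. Writing $Y=\tau\cdot\nabla$, we have $\tau=\bigl(e',(e_0-e'\cdot x')/x_N\bigr)$ and $Y\tau=(0,-|\tau|^2/x_N)$. Therefore
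\begin{equation}\label{Y2}
Y^2v=D^2v\,\tau\cdot\tau-\frac{\pa_Nv}{x_N}\,|\tau|^2,\qquad |\tau|^2\le C_e\,(1+|x|^2)(1+x_N^{-2}).
\end{equation}
A smooth $\hat v$ is convex exactly when $Y^2v\ge0$ for every $e$. Finally, we set
$$\De_k=\De+\frac{k}{x_N}\,\pa_N .$$

\begin{lm}\label{lm:commute}
We have $Y\De_k=\De_{k+2}Y$. In particular, $Y^2\De=\De_4Y^2$.
\end{lm}

\begin{proof}
By the chain rule, in the variables $(x',z)$,
$$\De_k=\De'+2\,x'\cdot\nabla'\pa_z+2z\,\pa_z^2+(N+k)\,\pa_z .$$
The coefficients are affine, and differentiating them gives
$$\pa_e\De_k-\De_k\pa_e=2\,e'\cdot\nabla'\pa_z+2e_0\,\pa_z^2=2\,\pa_z\pa_e.\qedhere$$
\end{proof}

The next lemma is a minimum principle that requires no boundary values on the plane.

\begin{lm}\label{lm:minimum}
Let $D\subset H$ be open and let $q\in C^2(D)\cap C^0(\ovr D\cap H)$. Assume that $\De_4q\le0$ wherever $q<0$, that $q\ge0$ on $\pa D\cap H$, and that
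\begin{equation}\label{growth}
q\ge-E(x)\,(1+x_N^{-2})\quad\mbox{in }D,
\end{equation}
where $E\ge0$ is bounded and tends to $0$ as $|x|\to\infty$. Then $q\ge0$ in $D$.
\end{lm}

\begin{proof}
Let $b=1+x_N^{-5/2}$. Then $\De_4b=-\frac54x_N^{-9/2}<0$ and $1+x_N^{-2}\le2b$. For $\eta>0$, the function $q+\eta b$ is positive on $\pa D\cap H$. By \eqref{growth}, it is also positive for small $x_N$ and for large $|x|$.

If it were negative somewhere, it would attain a negative minimum at a point of $D$. At that point $q<0$, so $\De_4(q+\eta b)<0$, which is impossible at a minimum. We conclude by letting $\eta\to0$.
\end{proof}

\begin{lm}\label{lm:smooth}
Let $\beta\in C^\infty(\RR)$ be concave and nondecreasing. Let $v\in C^\infty(H)$ satisfy
$$\De v=\beta(v)\quad\mbox{and}\quad\pa_Nv\le0\quad\mbox{in }H.$$
If $(1+|x|^2)|D^2v|$ is bounded and tends to $0$ at infinity, then $\hat v$ is convex.
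\end{lm}

\begin{proof}
Set $q=Y^2v$. By Lemma \ref{lm:commute},
$$\De_4q=\beta'(v)\,q+\beta''(v)\,(Yv)^2\le\beta'(v)\,q,$$
so $\De_4q\le0$ where $q<0$. In \eqref{Y2}, the only term of order $x_N^{-3}$ is the one containing $\pa_Nv$, and it is nonnegative. Hence $q\ge-|\tau|^2|D^2v|$, which gives \eqref{growth}. Lemma \ref{lm:minimum} with $D=H$ yields $q\ge0$.
\end{proof}

We can now prove the convexity of $\hat u$, which contains \eqref{hessian}.

\begin{theorem}\label{th:convex}
If $u$ solves \eqref{obstacle} and $H$ is admissible, then $\hat u$ is convex in $\mathcal P$.
\end{theorem}

\begin{proof}
It is enough to consider the case $K\subset\{x_N<0\}$. Indeed, in general we may apply this case to $u(x',x_N+\lambda)$ and let $\lambda\to0^+$.

Then $u\in C^1(\ovr H)$, and $g=-\pa_Nu(\cdot,0)\ge0$ by Lemma \ref{lm:reflection}. The function $\bar u(x)=u(x',|x_N|)$ has compact support and a finite Lipschitz constant $L$. It satisfies
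$$\De\bar u=\bar\nu-\bar\mu,\qquad\chi_{\{\bar u>0\}}\le\bar\nu\le1,$$
where $\bar\mu$ is the positive measure $2g\,dx'$ on $\pa H$. Let $u_\veps,\nu_\veps,\mu_\veps$ be the convolutions of $\bar u,\bar\nu,\bar\mu$ with a standard mollifier supported in $B_\veps$.

Choose a concave nondecreasing $\beta_\veps\in C^\infty(\RR)$ such that
\begin{equation}\label{beta}
\beta_\veps(s)=2s/\veps\ \mbox{ for }s\le\veps/4,\qquad\beta_\veps(s)=1\ \mbox{ for }s\ge\veps.
\end{equation}
The functions $0$ and $u_\veps+\veps$ are a subsolution and a supersolution of
$$-\De v+\beta_\veps(v)=\mu_\veps\quad\mbox{in }\RN.$$
Thus there is a smooth solution with $0\le v\le u_\veps+\veps$.

Consider the bounded open set where $u_\veps-v>2L\veps$. At each of its points $x$ we have $\bar u>0$ in $B_\veps(x)$, so $\nu_\veps(x)=1$ and $\De(u_\veps-v)=1-\beta_\veps(v)\ge0$. By the maximum principle this set is empty. Therefore $v\to\bar u$ uniformly as $\veps\to0$.

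Outside a large ball, $v\le\veps$ and $\mu_\veps=0$, so $\De v\ge v/\veps$ by the concavity of $\beta_\veps$. Hence $v$ decays exponentially. By interior estimates, so do its derivatives.

Next, let $\lambda\ge\veps$ and $w(x)=v(x^\lambda)-v(x)$ in $\{x_N>\lambda\}$. Since $\mu_\veps$ vanishes in this half-space and $\beta_\veps$ is nondecreasing, $\De w\le0$ where $w<0$. As $w$ vanishes on the plane and at infinity, $w\ge0$. It follows that $\pa_Nv\le0$ for $x_N\ge\veps$.

Lemma \ref{lm:smooth} now applies to $v(x',x_N+\veps)$. Letting $\veps\to0$, we obtain $\hat u$ as a pointwise limit of convex functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $H$ be any admissible half-space containing $x$. The convex $C^1$ function $\hat u$ lies above its tangent plane at $(x',|x|^2/2)$. In the original variables, this says that $u\ge A$ in $H$, where
$$A(y)=u(x)+\frac\alpha2\,(|y|^2-|x|^2)+\xi\cdot(y'-x'),\qquad\alpha=\frac{\pa_Nu(x)}{x_N},$$
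for some $\xi\in\RR^{N-1}$, and $\nabla A(x)=\nabla u(x)$. If $\alpha\ge0$, then $u(x',t)\ge u(x)>0$ for all $t\ge x_N$, which is impossible since $u$ has compact support. Hence
\begin{equation}\label{strict}
\pa_Nu(x)<0.
\end{equation}
Completing the square, we find $a\in\pa H$ such that
\begin{equation}\label{A}
A(y)=u(x)+\frac{|\nabla u(x)|}{2|x-a|}\,\bigl(|x-a|^2-|y-a|^2\bigr).
\end{equation}
Since $\nabla u(x)=|\alpha|(a-x)$, the point $a$ is where the half-line $S=\{x+t\nabla u(x):t\ge0\}$ crosses $\pa H$.

The inequality $u\ge A$ extends to $\RN$ by Lemma \ref{lm:reflection}. Indeed, if $y_N<0$, then $u(y)\ge u(y^*)\ge A(y^*)=A(y)$. If $y_N=0$, then $u(y)\ge u(y',2\lambda)\ge A(y',2\lambda)$ for all $\lambda>0$. Thus $\{A>0\}$ is a ball centered on $\pa H$ that contains $x$ and is contained in $\Om$. This proves the second statement in (i).

If $S$ did not meet $K$, then by separation it would lie in an admissible half-space, and \eqref{strict} would fail for that half-space. So the point $p$ exists. For small $\eta>0$, the point $x$ lies outside $K_\eta=K+\ovr{B_\eta}$. Let $p_\eta$ be the first point of $S$ in $K_\eta$; then $p_\eta\to p$ as $\eta\to0$.

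Let $H$ be an open half-space disjoint from $K_\eta$ with $p_\eta\in\pa H$. Since $p$ is interior to $K_\eta$ and $p_\eta$ lies between $x$ and $p$, we have $x\in H$. Hence $u\ge A$ holds with $a=p_\eta$ in \eqref{A}. Letting $\eta\to0$ gives \eqref{paraboloid}.

By \eqref{paraboloid}, every $x\in\Om\setminus K$ lies in a ball contained in $\Om$ and centered in $K$. The same is obvious for $x\in\Om\cap K$, and (i) follows.

Finally, let $x\in\Om$ tend to $x_0\in\pa\Om\setminus K$. Along a subsequence, the centers converge to some $p_0\in K$, and $B_{|x_0-p_0|}(p_0)\subset\Om$. Since $\pa\Om$ is smooth at $x_0$, the point $p_0$ lies on the inner normal. The ball in (ii) is contained in this one.
\end{proof}

\begin{remark}
Suppose that $K\subset\Om$ and let $d=\dist(K,\pa\Om)$. By (i), $\Om$ is a union of balls of radius at least $d$. Hence $\Om=G+B_d$ with $G=\{x\in\Om:\dist(x,\pa\Om)\ge d\}$. Thus $\Om$ is automatically a Minkowski sum, as are the domains considered in \cite{CMS}.
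\end{remark}

\section{Stability estimates}\label{sec:stability}

The proof of Theorem \ref{th:stability} has two steps. The first is a quantitative Hopf lemma at the contact point, carried out in a ball inside $\Om$. It bounds the second moment of $\mu$ by the curvature defect. The second step bounds $r_e-r_i$ by that moment.

\begin{lm}\label{lm:defect}
Let $H=\{x_N>0\}$ be admissible and $B=B_\ell(0)$. Assume that $K\subset B\subset\Om$ and that $x_0\in\pa B\cap\pa\Om\cap H$. Let $\tau$ be a unit tangent vector to $\pa\Om$ at $x_0$, with normal curvature $\kappa(\tau)$. Then
\begin{equation}\label{defect}
\frac1\ell-\kappa(\tau)\ge\int\frac{\ell^2-|y|^2}{|B_1|\,\ell}\left[\frac{(N+2)\,(y\cdot\tau)^2}{|x_0-y|^{N+4}}+\frac{|y_N|}{(x_0)_N\,|x_0-y|^{N+2}}\right]d\mu(y).
\end{equation}
\end{lm}

\begin{proof}
Take $e=(\tau',0)$ in \eqref{Y}. Then $Y$ equals $\tau$ at $x_0$, and $Y$ and $Z$ are tangent to all spheres centered at the origin. Let $g$ be the Green potential of $\mu$ in $B$. It is smooth near $\pa B$ and vanishes on $\pa B$. In $B$ we can write
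\begin{equation}\label{split}
u=g+h-\frac{\ell^2-|x|^2}{2N},
\end{equation}
where $h$ is the harmonic function equal to $u$ on $\pa B$.

We claim that $Y^2h\ge0$ in $B\cap H$. By Lemma \ref{lm:reflection} and the maximum principle, $h(x^*)\ge h(x)$ in $B\cap H$. Hence $\pa_Nh\le0$ on $B\cap\pa H$. For $r<\ell$, this gives $\pa_Nh\le C_rx_N$ in $B_r\cap H$, and \eqref{Y2} shows that $Y^2h\ge-C_r'(1+x_N^{-2})$ there.

The functions $Zg$ and $Z^2g$ vanish on $\pa B$, and
$$Y^2g=x_N^{-2}Z^2g-x_N^{-3}(Zx_N)\,Zg.$$
Thus, for $r$ close to $\ell$, we have $|Y^2g|\le M(\ell-r)x_N^{-3}$ on $\pa B_r\cap H$, with $M$ independent of $r$. Also, $Y^2h=Y^2u-Y^2g\ge-Y^2g$ by Theorem \ref{th:convex}. Since $\De_4Y^2h=0$ and $\De_4x_N^{-3}=0$, Lemma \ref{lm:minimum} applies to
$$q=Y^2h+M(\ell-r)\,x_N^{-3}\quad\mbox{in }D=B_r\cap H.$$
The claim follows as $r\to\ell$.

Near $x_0$, the functions $u$ and $h$ are smooth in $\ovr B$, and $u=d^2/2+O(d^3)$ with $d=\dist(\cdot,\pa\Om)$. Along the integral curve of $Y$ through $x_0$, which lies on $\pa B$ and has parameter $t$, we have
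$$d=\tfrac12\bigl(\ell^{-1}-\kappa(\tau)\bigr)t^2+O(t^3),\qquad u=O(t^4),\qquad-\pa_ru=d+O(t^3).$$
Here $\pa_r$ is the radial derivative. Consequently,
\begin{equation}\label{jets}
Y^2h(x_0)=Y^2u(x_0)=0,\qquad Y^2(-\pa_ru)(x_0)=\ell^{-1}-\kappa(\tau).
\end{equation}
By the claim, $\pa_rY^2h(x_0)\le0$. Since $Y$ is homogeneous of degree $-1$,
$$Y^2(x\cdot\nabla h)=x\cdot\nabla(Y^2h)+2Y^2h .$$
Therefore $Y^2(-\pa_rh)(x_0)\ge0$. From \eqref{split} and \eqref{jets} we obtain
$$\ell^{-1}-\kappa(\tau)\ge Y^2(-\pa_rg)(x_0).$$

On $\pa B$, the function $-\pa_rg$ is given by the Poisson kernel:
$$-\pa_rg(x)=\int\frac{\ell^2-|y|^2}{N|B_1|\,\ell\,|x-y|^N}\,d\mu(y).$$
Using \eqref{Y2} and $x_0\cdot\tau=0$, we compute
$$Y^2|x-y|^{-N}\Big|_{x=x_0}=\frac{N(N+2)(y\cdot\tau)^2}{|x_0-y|^{N+4}}-\frac{N\,y_N}{(x_0)_N\,|x_0-y|^{N+2}}.$$
Since $y_N\le0$ on $K$, this proves \eqref{defect}.
\end{proof}

\begin{lm}\label{lm:moment}
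Let $0<\theta<1$. Assume that $\mu$ has total mass $|B_\rho|$ and barycenter $0$, and that $K\subset\Om\cap\ovr{B_{\theta\rho}}$. There are $\veps_0,C>0$, depending only on $N$ and $\theta$, such that if
$$\int|y|^2\,d\mu\le\sigma\rho^{N+1}\quad\mbox{with}\quad0<\sigma\le\veps_0\rho,$$
then $B_{\rho-C\sigma}\subset\Om\subset B_{\rho+C\sigma}$.
\end{lm}

\begin{proof}
By scaling, we may take $\rho=1$. Set $\theta'=(1+\theta)/2$. For $(1+\theta')/2\le s\le2$, let $G_s$ be the Green function of $B_s$, and let $W_s$ solve
$$\De W_s=1-\mu\ \mbox{ in }B_s,\qquad W_s=0\ \mbox{ on }\pa B_s.$$
With $r=|x|$, we have
$$W_s(x)=\Phi(r)-\Phi(s)+E_s(x),\qquad E_s(x)=\int[G_s(x,y)-G_s(x,0)]\,d\mu(y),$$
where $\Phi(1)=0$ and $\Phi'(r)=(r-r^{1-N})/N$. Note that $\Phi'(1)=0$, that $\Phi''\ge1/N$, and that $\Phi''\le1$ for $r\ge1$.

For $|y|\le\theta$ and $\theta'\le r\le s$, we have $|D_y^2G_s(x,y)|\le C(s-r)$. Since the barycenter is $0$, Taylor's formula gives
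\begin{equation}\label{Es}
|E_s(x)|\le C_1\sigma\,(s-r)\quad\mbox{for }\theta'\le r\le s.
\end{equation}
Set $C_2=2NC_1$, and take $\veps_0$ so small that the values $s=1\pm C_2\sigma$ are allowed.

First let $s=1-C_2\sigma$. The function $u-W_s$ is superharmonic in $B_s$ and nonnegative on $\pa B_s$. Hence, by \eqref{Es} and the convexity of $\Phi$,
$$u\ge W_s\ge\Bigl(\frac{1-s}{N}-C_1\sigma\Bigr)(s-r)>0\quad\mbox{for }\theta'\le r<s.$$
If $x\in B_{\theta'}\setminus K$, then by Lemma \ref{lm:reflection} $u$ is nonincreasing on the half-line that starts at $x$ and points away from the projection of $x$ on $K$. This half-line meets $\pa B_{\theta'}$, so $u(x)>0$. As $K\subset\Om$, we conclude that $B_{1-C_2\sigma}\subset\Om$.

Next let $s=1+C_2\sigma$, and let $W$ be $W_s$ extended by zero. On $\pa B_s$ we have $\pa_rW_s\ge(s-1)/N-C_1\sigma>0$. Hence $\De W\le1-\mu$ in $\RN$. For $\theta'\le r\le s$,
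$$W\ge\frac{(1-r)^2}{2N}-\frac{(C_2\sigma)^2}{2}-C_1\sigma\,(|1-r|+C_2\sigma)\ge-C_3\sigma^2.$$
The function $u-W$ extends continuously across $K$, because $\mu$ cancels in its Laplacian. It is subharmonic in $\Om$. It does not exceed $C_3\sigma^2$ on $\pa\Om$, since $\pa\Om$ lies outside $B_{\theta'}$. Therefore $u\le C_3\sigma^2$ outside $B_s$. If $x\in\Om$ and $|x|=s+t$ with $t>0$, then \eqref{nondeg} gives $t^2\le2NC_3\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stability}]
Place the origin at the projection of $x_0$ on $K$, and choose axes so that $x_0=(0,R)$. Then $H=\{x_N>0\}$ is admissible and $K\subset\ovr{B_{\theta R}}$. Since $x_0$ is a critical point of the distance, the normal line at $x_0$ is the $x_N$-axis. By Theorem \ref{th:main}(ii), $B_R\subset\Om$ and $\delta\ge0$.

We apply Lemma \ref{lm:defect} with $\ell=R$, and sum over the first $N-1$ coordinate directions. On $K$ we have
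$$|x_0-y|\le2R,\qquad R^2-|y|^2\ge(1-\theta^2)R^2,\qquad R\,|y_N|\ge y_N^2.$$
Thus
\begin{equation}\label{moment}
\int|y|^2\,d\mu\le C_4\,R^{N+2}\,\delta,\qquad C_4=C_4(N,\theta).
\end{equation}

Let $b\in K$ be the barycenter of $\mu$, and define $\rho$ by $\mu(\RN)=|B_\rho|$. Since $\mu(\RN)=\int\nu\ge|\Om|$, we have $\rho\ge R$. Hence $K\subset\Om\cap\ovr{B_{\theta\rho}(b)}$, and \eqref{moment} gives
$$\int|y-b|^2\,d\mu\le C_4R\,\delta\,\rho^{N+1}.$$
If $0<\delta\le\veps_0/C_4$, the conclusion follows from Lemma \ref{lm:moment} with $\sigma=C_4R\,\delta$. If $\delta=0$, then $\mu$ is a point mass by \eqref{moment}, and $\Om$ is a ball.
\end{proof}

\begin{remark}\label{rem:oval}
In the plane, the quadrature domain of two masses equal to $\frac\pi2(1+2t^2)$, placed at $(\pm t,0)$, is the Neumann oval $r^2<1+4t^2\cos^2\varphi$ (see \cite{Sh}). At $x_0=(0,1)$ we have $R=1$ and $\delta=4t^2$. For small $t$ the oval has width $2$ and diameter $2\sqrt{1+4t^2}$, so
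$$r_e-r_i\ge\sqrt{1+4t^2}-1\sim\delta/2.$$
Hence the rate in Theorem \ref{th:stability} cannot be improved. In this example, the two sides of \eqref{defect} agree to leading order as $t\to0$.
\end{remark}

\section{The Stefan problem}\label{sec:stefan}

Let water at temperature $T_0\ge0$ initially fill a bounded open set $\Om_0$ surrounded by ice. The time integral $u$ of the temperature solves
\begin{equation}\label{stefan}
\pa_tu-\De u=\mu-\nu,\qquad\chi_{\{u>0\}}\le\nu\le1,\qquad u\ge0,\qquad u(0,\cdot)=0,
\end{equation}
with $\mu=(1+T_0)\chi_{\Om_0}$; see \cite{FK}. The melted region at time $t$ is $\Om(t)=\{u(t,\cdot)>0\}$. Reflection arguments for the Stefan problem go back to Matano \cite{Ma}. The following result seems to be new even for $N=2$.

\begin{theorem}\label{th:stefan}
Let $K$ be compact and convex. Let $\mu\ge0$ be a bounded measurable function on $(0,T)\times\RN$ that vanishes for $x\notin K$. Let $u$ be a continuous solution of \eqref{stefan} with compact support in $[0,T]\times\RN$.

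Then, for every $t\in(0,T]$, inequality \eqref{paraboloid} and statement (i) of Theorem \ref{th:main} hold for $u(t,\cdot)$ and $\Om(t)$. Each point of $\pa\Om(t)\setminus K$ lies on the boundary of a ball contained in $\Om(t)$ and centered in $K$.
\end{theorem}

\begin{proof}
By parabolic regularity, $u(t,\cdot)\in C^1(\RN)$. In the proof of Theorem \ref{th:main}, these conclusions were derived from the equation only through Lemma \ref{lm:reflection} and Theorem \ref{th:convex}. It therefore suffices to establish those two results for $u(t,\cdot)$.

Fix $\gamma>(N+2)/2$. Choose smooth functions $\mu_\veps\ge0$ that vanish near $t=0$ and for $\dist(x,K)\ge\veps$, and converge to $\mu$ in $L^\gamma$. With $\beta_\veps$ as in \eqref{beta}, let $v$ and $h$ be the bounded solutions of
$$\pa_tv-\De v+\beta_\veps(v)=\mu_\veps,\qquad\pa_th-\De h=|\mu_\veps-\mu|,$$
with zero initial values. Then $v,h\ge0$, and $h\to0$ uniformly as $\veps\to0$.

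Where $v-u-h>\veps$, we have $\beta_\veps(v)=1\ge\nu$, so $v-u-h$ is a subsolution of the heat equation there. Where $u-v-h>0$, we have $\nu=1\ge\beta_\veps(v)$, so $u-v-h$ is a subsolution there. By the maximum principle, $|u-v|\le\veps+h$, and hence $v\to u$ uniformly.

Let $H$ be admissible. For $\lambda\ge\veps$, the comparison principle gives $v(t,x^\lambda)\ge v(t,x)$ in $\{x_N>\lambda\}$. In the limit, we obtain Lemma \ref{lm:reflection}. We also obtain that $V(t,x)=v(t,x',x_N+\veps)$ satisfies $\pa_NV\le0$ in $H$.

The function $v$ is smooth and is bounded by the heat potential of $\mu_\veps$. Thus $v$ and its derivatives decay exponentially in $x$, uniformly on $[0,T]$. By \eqref{Y2}, the function $q=Y^2V$ satisfies \eqref{growth} uniformly in $t$. It vanishes at $t=0$, and Lemma \ref{lm:commute} gives
$$\pa_tq-\De_4q=-\beta_\veps'(V)\,q-\beta_\veps''(V)\,(YV)^2\ge0\quad\mbox{where }q<0.$$
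Let $b$ be as in the proof of Lemma \ref{lm:minimum}, and let $\eta>0$. If $q+\eta b$ were negative somewhere, it would attain a negative minimum in $(0,T]\times H$. At that point $(\pa_t-\De_4)(q+\eta b)>0$, which is impossible. Hence $q\ge0$, and $\hat V(t,\cdot)$ is convex. Letting $\veps\to0$ gives Theorem \ref{th:convex} for $u(t,\cdot)$.
\end{proof}

\end{document}
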